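\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lp}[1]{\|#1\|_{L^p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\bth}{\bar\theta}

\title{Optimal Sample Complexity of Sequential Quadratic Optimization\\ for Expectation Constrained Stochastic Optimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

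\begin{abstract}
We determine, up to constant factors, how many stochastic objective gradients, constraint Jacobians, and constraint values are needed to find an approximate KKT point of a smooth nonconvex problem with expectation constraints. Under bounded variance and a standard regularity condition, a trust-region sequential quadratic programming method reaches stationarity $\eps$ and infeasibility $\delta$ with $\cO(\eps^{-4})$ gradients, $\cO(\eps^{-4})$ Jacobians, and only $\cO(\delta^{-2})$ constraint values. Each of the three bounds is optimal. In particular, the $\cO(\eps^{-6})$ sample complexity of Shen, Zeng, and Zhou is reduced to $\cO(\eps^{-4})$, without conditioning on the behavior of a merit parameter. If the derivative estimates are mean-square Lipschitz, then $\cO(\eps^{-3})$ derivative samples suffice, and we identify the exact trade-off between Jacobian and value samples. The results allow equality and inequality constraints and noise with only a finite $p$th moment, $p\in(1,2]$.
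\end{abstract}

\section{Introduction}
This paper concerns smooth nonconvex optimization problems in which both the objective and the constraints are expectations, so that objective gradients, constraint values, and constraint Jacobians can only be sampled. Such problems occur in fairness-aware learning, physics-informed learning, and stochastic control. Without constraints, finding an $\eps$-stationary point takes $\Theta(\eps^{-4})$ samples under bounded variance, and $\Theta(\eps^{-3})$ if the gradient estimates are also mean-square Lipschitz~\cite{ACDFSW,SPIDER}. We ask what the constraints add to this cost.

Stochastic sequential quadratic programming (SQP) was first developed for deterministic constraints~\cite{BCRZ}. In that setting the order $\eps^{-4}$ is attained~\cite{COR,OT}. Shen, Zeng, and Zhou~\cite{SZZ} extended the approach to expectation equality constraints. Their main complexity theorem gives
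\begin{equation}\label{eq:SZZ}
\EE\big[\|\nabla f(x)+\nabla c(x)y\|^2+\|c(x)\|_1\big]\le\eps^2
\end{equation}
after $\cO(\eps^{-2})$ iterations and $\cO(\eps^{-6})$ samples. The expectation there is conditioned on the merit parameters staying away from zero, and both the true and the sampled Jacobians are assumed to be uniformly of full row rank.

To our knowledge, $\eps^{-6}$ has remained the best total sample complexity under bounded variance alone; see the review in~\cite{CGR}. Shi and Wang~\cite{SW} use $\tilde\cO(\eps^{-4})$ derivative samples but $\tilde\cO(\eps^{-6})$ constraint values. Curtis, Guo, and Robinson~\cite{CGR} obtain $\tilde\cO(\eps^{-6})$ with a single-sample method when the value estimates are mean-square Lipschitz. When all estimates are mean-square Lipschitz, penalty and augmented Lagrangian methods need about $\eps^{-5}$ samples~\cite{AW,LCLLX}, and the methods in~\cite{CSWX1,SW} need about $\eps^{-3}$ derivatives and $\eps^{-5}$ values. Cui, Shi, Wang, and Xiao~\cite{CSWX2} reach $\cO(\eps^{-3})$ samples of each kind for equality constraints. They assume in addition Lipschitz Hessians and a uniform linear independence constraint qualification (LICQ). For noise with a finite $p$th moment, the rate of Fang, Na, Demmel, and Lavaei~\cite{FNDL} corresponds to $\cO(\eps^{-(6p-4)/(p-1)})$ samples.

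\subsection{Contributions}
\textbf{Algorithmic Perspective.}\ \ An analysis based on the true merit function $f+\rho\|c\|$ pays for the error in the constraint value at every iteration, against a decrease of order $\eps^2$. This is what forces $\eps^{-4}$ value samples per iteration. We let the estimate of $c$ follow the linearized constraints, and we monitor the merit function evaluated at \emph{that estimate}. Only changes in the error then have to be paid for. The error itself is kept small by integrating sampled Jacobians along the path. Under bounded variance, the main phase of the method samples constraint values at the initial point only.

\textbf{Upper Bounds.}\ \ Let $q=p/(p-1)$. Put $\nu=q+2$ in general, and $\nu=q+1$ if the derivative estimates are Lipschitz in $p$th mean. Stationarity $\eps$ and infeasibility $\delta$ are achieved with $N_g$ gradients, $N_J$ Jacobians, and $N_c$ values whenever
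\begin{equation}\label{eq:budget}
N_g\ge C_*\eps^{-\nu},\qquad N_J\ge C_*\eps^{-\nu},\qquad N_c\ge C_*\delta^{-q},\qquad N_JN_c^{q-1}\ge C_*\eps^{-q}\max\{\eps,\delta\}^{-q^2}
\end{equation}
for a large constant $C_*$. Theorem~\ref{thm:mean} gives this guarantee in expectation, with $\cO(\log(1/\delta))$ further Jacobians. Theorem~\ref{thm:local} gives it with any fixed probability, without the logarithm, and needs regularity only near the feasible set. Neither theorem uses Hessians, full rank of any Jacobian, or continuity of the value estimates.

\textbf{Lower Bounds.}\ \ Condition~\eqref{eq:budget} with a small constant is necessary for every randomized method, even for equality constraints under uniform LICQ (Theorem~\ref{thm:lower}). Thus~\eqref{eq:budget} describes the whole set of achievable budgets. For the criterion~\eqref{eq:SZZ}, the optimal order is $\eps^{-4}$ (Corollary~\ref{cor:SZZ}).

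Several ingredients are borrowed. The subproblem is a trust-region penalty SQP subproblem in the style of Fletcher~\cite{Fletcher}, and the recursive derivative estimator is that of~\cite{SARAH,SPIDER}. Correcting a value estimate by a sampled linearization is known in compositional optimization~\cite{Rus,CF}, where new values are also averaged in throughout the run. Integration at random points of a segment is used in~\cite{ACDFSS} to track gradients from Hessians. The orders $\eps^{-\nu}$ are the known unconstrained ones~\cite{ACDFSW,Zhang,FSCR}, and our hard instances build on the randomly rotated chains of~\cite{CDHS,ACDFSW,WS}.

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\Lp{X}=(\EE\|X\|^p)^{1/p}$. For random matrices, $\Lp{\cdot}$ is based on the Frobenius norm. The letters $C$ and $C_0$ denote constants that may change from line to line. They never depend on the dimensions or the tolerances.

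\subsection{Organization}
Section~\ref{sec:prob} states the problem and the assumptions, and Section~\ref{sec:alg} describes the method. Upper bounds are proved in Section~\ref{sec:upper} and lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists what remains open. Two technical proofs are given in the appendices.

\section{Problem Setting}\label{sec:prob}
Given a nonempty closed convex set $\cK\subseteq\RR^m$ and an initial point $x_1$, we consider
\begin{equation}\label{eq:prob}
\min_{x\in\RR^n}\ f(x)\quad\text{s.t.}\quad c(x)\in\cK .
\end{equation}
The choice $\cK=\{0\}$ gives equality constraints, and $\cK=\{0\}\times\RR_{\le0}^{m'}$ adds inequalities. Let $J(x)=\nabla c(x)^T$, let $\Pi$ be the projection onto $\cK$, and put
\[
r(w)=w-\Pi(w),\quad \dist(w)=\|r(w)\|,\quad v(x)=\dist(c(x)),\quad G(x,y)=\|\nabla f(x)+J(x)^Ty\|.
\]
Both $\Pi$ and $r$ are nonexpansive. Every element of $\partial\dist(w)$ has norm at most one and is normal to $\cK$ at $\Pi(w)$. For $w\notin\cK$, the only element is $r(w)/\|r(w)\|$.

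Fix $\eps,\delta\in(0,1]$ and set $\mu=\max\{\eps,\delta\}$. We call $(x,y,z)$ an \emph{$(\eps,\delta)$-KKT triple} if $z\in\cK$, the vector $y$ is normal to $\cK$ at $z$, and
\begin{equation}\label{eq:KKT}
G(x,y)\le\eps,\qquad v(x)\le\delta,\qquad \|c(x)-z\|\le\mu .
\end{equation}
A random triple is \emph{$(\eps,\delta)$-KKT in $L^p$} if~\eqref{eq:KKT} holds for the $L^p$ norms of the three left-hand sides. For equality constraints, $z=0$ and the last condition is redundant. For inequalities it expresses complementarity, because $y_iz_i=0$ and our multipliers are bounded by a constant.

\begin{ass}\label{ass:smooth}
The functions $f$ and $c$ are differentiable, $\nabla f$ and $J$ are $L$-Lipschitz, $f\ge f_{\inf}$, and $f(x_1)-f_{\inf}+v(x_1)\le\Delta$.
\end{ass}

\begin{ass}\label{ass:reg}
For all $x$ in a set $\cS\subseteq\RR^n$, we have $\|\nabla f(x)\|\le\kappa$, $\|J(x)\|\le\kappa$, and $\|J(x)^Tr(c(x))\|\ge\lambda v(x)$.
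\end{ass}

The last inequality is the usual regularity condition for stochastic penalty methods~\cite{AW,LCLLX,CGR}. It follows from the uniform LICQ assumed in~\cite{SZZ,CSWX2}, but it also allows redundant constraints. Unlike those two papers, we do not assume that $c$ is bounded.

\begin{ass}\label{ass:noise}
There are oracles $\tilde g(x,\omega)$, $\tilde J(x,\omega)$, and $\tilde c(x,\omega)$ with means $\nabla f(x)$, $J(x)$, and $c(x)$. For some $p\in(1,2]$ and every $x$, each of the three errors has $L^p$ norm at most $\sigma$.
\end{ass}

The next assumption is optional. We set $q=p/(p-1)$, with $\nu=q+1$ when the assumption is imposed and $\nu=q+2$ when it is not.

\begin{ass}\label{ass:mss}
For all $x,x'$, we have $\Lp{(\tilde g(x,\omega)-\nabla f(x))-(\tilde g(x',\omega)-\nabla f(x'))}\le\sigma\|x-x'\|$, and likewise for $\tilde J$.
\end{ass}

One \emph{sample} is an evaluation of one oracle with a new independent $\omega$, at one point or at two points chosen beforehand. Only the variant for Assumption~\ref{ass:mss} uses two points. Without loss of generality, $L,\Delta,\kappa,\sigma\ge1\ge\lambda$.

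\section{Algorithm Framework}\label{sec:alg}
The main phase consists of $B$ blocks of $B$ iterations each, where $B$ is of order $1/\eps$. Block $j$ starts at iteration $k_j=(j-1)B+1$. Iteration $k$ computes a solution $d_k$ of the convex subproblem
\begin{equation}\label{eq:sub}
\min_{\|d\|\le s}\ \bar g_k^Td+\tfrac12d^TH_kd+\rho\dist(\bar c_k+\bar J_kd),
\end{equation}
where $0\preceq H_k\preceq LI$ is chosen from past information. With $w_k=\bar c_k+\bar J_kd_k$, the optimality conditions provide $y_k\in\rho\,\partial\dist(w_k)$ and $\chi_k\ge0$ such that
\begin{equation}\label{eq:opt}
\bar g_k+\bar J_k^Ty_k+H_kd_k+(\chi_k/s)d_k=0\qquad\text{and}\qquad\chi_k(s-\|d_k\|)=0 .
\end{equation}

If $\nu=q+2$, then $\bar g_k$ and $\bar J_k$ are means of $\lceil B^q\rceil$ samples at $x_k$. If $\nu=q+1$, this rule is used only at the start of a block. At the other iterations, $\bar g_k$ is $\bar g_{k-1}$ plus the mean of $\lceil B^{q-1}\rceil$ differences $\tilde g(x_k,\omega)-\tilde g(x_{k-1},\omega)$, and likewise for $\bar J_k$. In both cases the derivative estimates cost $\cO(B^\nu)$ samples in total.

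The parameter $\theta$ below is the accuracy of the value estimates, and $P$ bounds the number of points at which values are sampled.

\begin{alg}[Stochastic SQP with integrated constraint values]\label{alg:main}
The inputs are an integer $B\ge1$, numbers $\rho\ge1$, $\tau\in(0,1]$, $\theta\in[1/B,\tau]$, and an integer $P\in[1,\tau/\theta]$. Set
\[
s=\tau/B,\qquad R=\lceil B/P\rceil,\qquad b=\big\lceil\max\{B^q,R^{q-1}\theta^{-q}\}\big\rceil .
\]
For $j=1,\dots,B$, do the following.
\begin{enumerate}
\item If $R$ divides $j-1$, let $\hat c_j$ be the mean of $\lceil\theta^{-q}\rceil$ value samples at $x_{k_j}$. Otherwise put $D_j=x_{k_j}-x_{k_{j-1}}$, draw independent $U_1,\dots,U_b$ uniformly from $[0,1]$, and set
\[
\hat c_j=\hat c_{j-1}+\frac1b\sum_{i=1}^b\tilde J(x_{k_{j-1}}+U_iD_j,\omega_i)D_j .
\]
Set $\bar c_{k_j}=\hat c_j$.
\item For $k=k_j,\dots,k_j+B-1$, form $\bar g_k$ and $\bar J_k$, solve~\eqref{eq:sub}, and set $x_{k+1}=x_k+d_k$. Unless $k$ ends the block, set $\bar c_{k+1}=w_k$.
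\end{enumerate}
Finally, draw $\hat k$ uniformly from the $\lceil B^2/2\rceil$ indices with the smallest $\chi_k$, and return $(\hat x,\hat y,\hat w)=(x_{\hat k+1},y_{\hat k},w_{\hat k})$.
\end{alg}

A short second phase discards rare bad outputs. If $\delta<\eps$, it also improves feasibility while moving the point by only $\cO(\eps)$. It uses the constants
\[
\alpha=\lambda/(8\kappa^3)\qquad\text{and}\qquad\gamma=\alpha\lambda^2/16 .
\]

\begin{alg}[Safeguard and restoration]\label{alg:rest}\leavevmode
\begin{enumerate}
\item Let $\hat g$ and $\hat J$ be means of $\lceil B^q\rceil$ new samples at $\hat x$. If $\|\hat g+\hat J^T\hat y\|\le\kappa$, set $(x^0,y,z)=(\hat x,\hat y,\Pi(\hat w))$. Otherwise set $(x^0,y,z)=(x_1,0,\Pi(\hat c_1))$.
\item Let $T\ge0$ be the least integer with $(1-\gamma/2)^T\le\delta/\eps$, and put $\theta_t=(1-\gamma/2)^t\theta$. For $t=0,\dots,T-1$, average $\lceil\theta_t^{-q}\rceil$ value samples at $x^t$, and denote the result by $c(x^t)+e^t$. Set
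\[
\bar r^t=r(c(x^t)+e^t)\qquad\text{and}\qquad M_t=\max\{1,\lceil L\|\bar r^t\|/\gamma\rceil\}.
\]
Obtain $x^{t+1}$ from $x^t$ by $M_t$ steps $x\leftarrow x-(\alpha/M_t)\hat J^T\bar r^t$. In each step, $\hat J$ is the mean of $\lceil(2\sigma/\gamma)^q\rceil$ new Jacobian samples at the current point, projected in the Frobenius norm onto the matrices of operator norm at most $\kappa$.
\end{enumerate}
Return $(x^T,y,z)$.
\end{alg}

\section{Convergence Properties and Complexity Analysis}\label{sec:upper}
Assumptions~\ref{ass:smooth} and~\ref{ass:noise} hold throughout this section, as does Assumption~\ref{ass:mss} when $\nu=q+1$. The constant $C_0$ depends only on $(L,\Delta,\sigma)$, while $C$ may also depend on $(\kappa,\lambda,p)$.

\subsection{Fundamental Technical Results}
The inequality of von Bahr and Esseen~\cite{vBE} states that martingale differences $X_i$ satisfy
\begin{equation}\label{eq:vBE}
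\EE\Big\|\sum_iX_i\Big\|^p\le2\sum_i\EE\|X_i\|^p\qquad\text{for }1\le p\le2.
\end{equation}
The scalar version implies the Euclidean one, because $\|x\|^p$ is a constant multiple of $\EE|x^TZ|^p$ for a standard Gaussian vector $Z$. In particular, a mean of $b$ independent centered terms of $L^p$ norm at most $\sigma$ has $L^p$ norm at most $2\sigma b^{-1/q}$.

We first bound the errors $\xi^g_k=\bar g_k-\nabla f(x_k)$ and $\xi^J_k=\bar J_k-J(x_k)$.

\begin{lemma}\label{lem:deriv}
For all $k$, we have $\Lp{\xi^g_k}+\Lp{\xi^J_k}\le C_0/B$.
\end{lemma}
\begin{proof}
A mean of $\lceil B^q\rceil$ samples has error at most $2\sigma/B$ in $L^p$. The recursive estimator adds to such an error fewer than $B$ martingale differences. By Assumption~\ref{ass:mss}, each has $L^p$ norm at most $2\sigma sB^{-(q-1)/q}=2\sigma sB^{-1/p}$. Now apply~\eqref{eq:vBE} and $s\le1/B$.
\end{proof}

The next lemma is the central estimate. The error in the constraint values stays of order $\theta$, and the corrections made to these values over the whole run have bounded total size. Let $e_j=\hat c_j-c(x_{k_j})$.

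\begin{lemma}\label{lem:values}
We have $\Lp{e_j}\le C_0\theta$ for all $j$, $\Lp{w_k-c(x_{k+1})}\le C_0\theta$ for all $k$, and
\[
\sum_{k<B^2}\Lp{\bar c_{k+1}-w_k}\le C_0\tau .
\]
\end{lemma}
\begin{proof}
If block $j$ starts with value samples, then $\Lp{e_j}\le2\sigma\theta$. Otherwise, given the past, $e_j-e_{j-1}$ is a mean of $b$ independent copies of
\[
\tilde J(x_{k_{j-1}}+UD_j,\omega)D_j-\int_0^1J(x_{k_{j-1}}+tD_j)D_j\,dt .
\]
This vector is centered. Since $\|D_j\|\le Bs=\tau$, its $L^p$ norm is at most $\sigma\tau+L\tau^2$. Hence
\begin{equation}\label{eq:incr}
\Lp{e_j-e_{j-1}}\le C_0\tau b^{-1/q}\le C_0\tau\min\{1/B,\ \theta R^{-1/p}\}.
\end{equation}
Every $e_j$ is the sum of one error of the first kind and fewer than $R$ such increments, and these are martingale differences. So~\eqref{eq:vBE} and~\eqref{eq:incr} give $\Lp{e_j}\le C_0\theta$. At most $\lceil B/R\rceil\le P$ blocks start with value samples, and $P\theta\le\tau$. Together with~\eqref{eq:incr}, this yields
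\begin{equation}\label{eq:var}
\sum_{j=2}^B\Lp{e_j-e_{j-1}}\le C_0\tau .
\end{equation}

Let $l_k=\bar J_kd_k-(c(x_{k+1})-c(x_k))$. Then $\|l_k\|\le s\|\xi^J_k\|+Ls^2/2$, so $\Lp{l_k}\le C_0\tau/B^2$ by Lemma~\ref{lem:deriv}. For $k$ in block $j$,
\[
w_k-c(x_{k+1})=e_j+\sum_{i=k_j}^kl_i ,
\]
and the second claim follows from $1/B\le\theta$. The difference $\bar c_{k+1}-w_k$ vanishes inside a block. At the end of block $j$ it equals $e_{j+1}-e_j-\sum_{i=k_j}^kl_i$. The last claim now follows from~\eqref{eq:var}.
\end{proof}

We next show that the merit function decreases when it is evaluated at the estimates.

\begin{lemma}\label{lem:descent}
There is a random variable $W\ge0$ with $\Lp{W}\le C_0(1+\rho\tau)$ such that, for every $k\le B^2$,
\[
s\sum_{i=1}^k\chi_i+\rho\dist(w_k)\le\rho v(x_1)+W .
\]
\end{lemma}
\begin{proof}
The subgradient inequality at $w_i$ and~\eqref{eq:opt} give
\[
\bar g_i^Td_i+\rho\dist(w_i)-\rho\dist(\bar c_i)\le(\bar g_i+\bar J_i^Ty_i)^Td_i=-d_i^TH_id_i-(\chi_i/s)\|d_i\|^2\le-s\chi_i .
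\]
By smoothness of $f$, it follows that
\[
f(x_{i+1})+\rho\dist(w_i)\le f(x_i)+\rho\dist(\bar c_i)-s\chi_i+s\|\xi^g_i\|+Ls^2/2 .
\]
Sum over $i\le k$, using $\dist(\bar c_1)\le v(x_1)+\|e_1\|$ and $\dist(\bar c_{i+1})\le\dist(w_i)+\|\bar c_{i+1}-w_i\|$. This proves the inequality with
\[
W=\Delta+\sum_{i\le B^2}\big(s\|\xi^g_i\|+Ls^2/2\big)+\rho\|e_1\|+\rho\sum_{i<B^2}\|\bar c_{i+1}-w_i\| .
\]
Lemmas~\ref{lem:deriv} and~\ref{lem:values}, with $\theta\le\tau$, bound $\Lp{W}$.
\end{proof}

The last two lemmas are deterministic. They are where the regularity condition enters.

\begin{lemma}\label{lem:feas}
Suppose Assumption~\ref{ass:reg} holds, $x\in\cS$, $\rho\ge6\kappa/\lambda$, $y\in\rho\,\partial\dist(w)$, and $G(x,y)\le2\kappa$. Then $v(x)\le(4\kappa/\lambda)\|w-c(x)\|$.
\end{lemma}
\begin{proof}
Put $E=\|w-c(x)\|$. We may assume $v(x)>E$. Then $w\notin\cK$ and $y=\rho r(w)/\|r(w)\|$. Since $\|r(w)-r(c(x))\|\le E$, the unit vectors in the directions of $r(w)$ and $r(c(x))$ differ by at most $2E/v(x)$. Therefore
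\[
3\kappa\ge\|J(x)^Ty\|\ge\rho\big(\lambda-2\kappa E/v(x)\big),
\]
which gives $2\kappa E/v(x)\ge\lambda/2$.
\end{proof}

\begin{lemma}\label{lem:rest}
Let $\bar r=r(c(x)+e)$, and let $M\ge\max\{1,L\|\bar r\|/\gamma\}$ be an integer. Define $x^{(0)}=x$ and $x^{(i+1)}=x^{(i)}-(\alpha/M)\hat J_i^T\bar r$, where $\|\hat J_i\|\le\kappa$. Then $\|x^{(M)}-x\|\le\|\bar r\|\le v(x)+\|e\|$. If Assumption~\ref{ass:reg} holds and $\cS$ contains the convex hull of these points, then, with $\bar\xi=\frac1M\sum_{i<M}\|\hat J_i-J(x^{(i)})\|$,
\[
v(x^{(M)})\le(1-2\gamma)v(x)+\tfrac14\|e\|+\tfrac18(\gamma+\bar\xi)\big(v(x)+\|e\|\big).
\]
In particular, $v(x^{(M)})\le(1-\gamma)v(x)+\|e\|$ if $\bar\xi\le\gamma$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rest}.
\end{proof}

\subsection{Convergence Results}
The first theorem needs no constraint qualification and no bound on the gradients.

\begin{theorem}\label{thm:phase1}
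The output of Algorithm~\ref{alg:main} satisfies $\hat y\in\rho\,\partial\dist(\hat w)$ and
\[
\Lp{G(\hat x,\hat y)}\le\frac{C_0\rho}{\tau B},\qquad \Lp{\hat w-c(\hat x)}\le C_0\theta,\qquad \Lp{\max\{v(\hat x)-v(x_1),0\}}\le C_0\Big(\tau+\frac1\rho\Big).
\]
\end{theorem}
\begin{proof}
The index $\hat k$ is uniform on a set of at least $B^2/2$ indices. So any random vectors $Z_k$ generated by the run satisfy
\begin{equation}\label{eq:select}
\EE\|Z_{\hat k}\|^p\le2B^{-2}\sum_k\EE\|Z_k\|^p .
\end{equation}
With Lemma~\ref{lem:values}, this gives the second bound. At least $B^2/2$ indices $k$ have $\chi_k\ge\chi_{\hat k}$, so Lemma~\ref{lem:descent} gives
\[
\chi_{\hat k}\le2B^{-2}\sum_k\chi_k\le\frac{2(\rho v(x_1)+W)}{\tau B}.
\]
By~\eqref{eq:opt}, $\|y_k\|\le\rho$, and Assumption~\ref{ass:smooth},
\[
G(x_{k+1},y_k)\le\chi_k+\|\xi^g_k\|+\rho\|\xi^J_k\|+(2+\rho)Ls .
\]
The first bound follows from these two displays, Lemma~\ref{lem:deriv}, and~\eqref{eq:select}. For the third bound, Lemma~\ref{lem:descent} gives $v(\hat x)\le v(x_1)+W/\rho+\|\hat w-c(\hat x)\|$.
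\end{proof}

\subsection{Complexity Results}
Given budgets $(N_g,N_J,N_c)$, a number $\tau\in(0,1]$, and a constant $C_1\ge1/\tau$, we choose
\begin{equation}\label{eq:param}
B=\lceil C_1/\eps\rceil,\qquad\theta=\frac{\mu}{\eps B},\qquad P=\min\big\{\lfloor\tau/\theta\rfloor,\lfloor N_c\theta^q/4\rfloor\big\}.
\end{equation}
Then $\theta\in[1/B,\tau]$ and $\mu/(C_1+1)\le\theta\le\mu/C_1$.

\begin{lemma}\label{lem:count}
For fixed $\tau$, $C_1$, and $p$, there is a constant $C_*$ such that~\eqref{eq:budget} implies that $P\ge1$ and that Algorithm~\ref{alg:main} uses at most half of each budget.
\end{lemma}
\begin{proof}
Since $\mu\ge\delta$, we have $N_c\theta^q\ge C_*(C_1+1)^{-q}\ge4$ for large $C_*$, so $P\ge1$. The number of value samples is at most $2P\theta^{-q}\le N_c/2$. The estimates $\bar g_k$ and $\bar J_k$ cost $\cO(\eps^{-\nu})$ samples. Since $R\le2B/P$, the integration costs
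\[
Bb=\cO\big(B^{q+1}+B^qP^{1-q}\theta^{-q}\big)
\]
Jacobians. If $P=\lfloor\tau/\theta\rfloor$, the second term is $\cO(B^q/\theta)=\cO(B^{q+1})$. Otherwise $P\ge N_c\theta^q/8$, and the second term is $\cO(\eps^{-q}\mu^{-q^2}N_c^{1-q})=\cO(N_J/C_*)$. The implied constants do not depend on $C_*$.
\end{proof}

\begin{theorem}\label{thm:mean}
Suppose that, in addition, Assumption~\ref{ass:reg} holds with $\cS=\RR^n$. There are constants $C_1,C_*$, depending only on $(L,\Delta,\sigma,\kappa,\lambda,p)$, with the following property. Let $\eps,\delta\in(0,1]$, let $(N_g,N_J,N_c)$ satisfy~\eqref{eq:budget}, and use~\eqref{eq:param} with $\tau=1$ and $\rho=6\kappa/\lambda$. Then Algorithms~\ref{alg:main} and~\ref{alg:rest} return a triple that is $(\eps,\delta)$-KKT in $L^p$. They solve $\cO(\eps^{-2})$ subproblems and use at most $N_g$ gradients, at most $N_c$ values, and in expectation at most $N_J+C_*\log(2/\delta)$ Jacobians.
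\end{theorem}
\begin{proof}
In both branches of the safeguard, $z\in\cK$, the vector $y$ is normal to $\cK$ at $z$, and $\|y\|\le\rho$. We first show that
\begin{equation}\label{eq:safe}
\Lp{G(x^0,y)}\le C/B,\qquad\Lp{v(x^0)}+\Lp{c(x^0)-z}\le C\theta ,
\end{equation}
where $C$ does not depend on $C_1$. Put $\hat G=\|\hat g+\hat J^T\hat y\|$. Given the output of Algorithm~\ref{alg:main}, the error $\hat G-G(\hat x,\hat y)$ has $L^p$ norm at most $C/B$. We distinguish three events.

On $A=\{\hat G>\kappa\}$ we have $x^0=x_1$, so $G(x^0,y)\le\kappa$, $v(x^0)\le\Delta$, and $\|c(x^0)-z\|\le\Delta+\|e_1\|$. Theorem~\ref{thm:phase1} and Markov's inequality give $\PP[A]^{1/p}\le C/B$.

The event $A'=\{\hat G\le\kappa,\ G(\hat x,\hat y)>2\kappa\}$ has conditional probability at most $(C/B)^p$, given the output of Algorithm~\ref{alg:main}. Since $\Lp{v(\hat x)}\le C$ by Theorem~\ref{thm:phase1}, we get $\Lp{v(\hat x)\mathbf 1_{A'}}\le C/B$.

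Outside $A\cup A'$, Lemma~\ref{lem:feas} gives $v(\hat x)\le C\|\hat w-c(\hat x)\|$.

Finally, outside $A$ we have $\|c(\hat x)-z\|\le v(\hat x)+\|\hat w-c(\hat x)\|$. These bounds, Theorem~\ref{thm:phase1}, and $1/B\le\theta$ prove~\eqref{eq:safe}. If $\delta\ge\eps$, then $T=0$, and~\eqref{eq:safe} gives~\eqref{eq:KKT} in $L^p$ once $C_1\ge C$.

Now let $\delta<\eps$, so that $\theta=1/B$. The projection used in Step~2 is nonexpansive and fixes the true Jacobian. Hence, given $(x^t,e^t)$, the quantity $\bar\xi$ of Lemma~\ref{lem:rest} has $L^p$ norm at most $\gamma$. That lemma therefore gives
\[
\Lp{v(x^{t+1})}\le(1-\gamma)\Lp{v(x^t)}+2\sigma\theta_t .
\]
By induction from~\eqref{eq:safe}, $\Lp{v(x^t)}\le C\theta_t$, and thus $\Lp{\bar r^t}\le C\theta_t$. Consequently
\[
\Lp{v(x^T)}\le C\theta_T\le\frac{C\delta}{\eps B},\qquad\Lp{x^T-x^0}\le\sum_{t<T}\Lp{\bar r^t}\le\frac CB .
\]
Passing from $x^0$ to $x^T$ changes $G(\cdot,y)$ by at most $(1+\rho)L\|x^T-x^0\|$, and it changes $c$ by at most $\kappa\|x^T-x^0\|$. So~\eqref{eq:KKT} holds in $L^p$ when $C_1$ is large enough.

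It remains to count samples, with $C_1$ now fixed. The safeguard uses $\cO(\eps^{-q})$ derivative samples. Step~2 uses $\cO(\theta_T^{-q})=\cO(\delta^{-q})$ values. Since $\EE M_t\le C$, it uses $\cO(T)=\cO(\log(2/\delta))$ Jacobians in expectation. Lemma~\ref{lem:count} completes the proof.
\end{proof}

The proof uses the assumptions only on a convex set that contains all points generated by the method, which is the form in which they are imposed in~\cite{CSWX2}. That is still a hypothesis about the iterates. The next theorem needs regularity only near the feasible set, and so it covers, for example, a sphere constraint.

\begin{theorem}\label{thm:local}
Suppose that Assumption~\ref{ass:reg} holds with $\cS=\{x:v(x)\le\bar v\}$, where $\bar v>0$, and that $v(x_1)\le\bar v/2$. For every $\beta\in(0,1)$ there is a constant $C_*$, depending also on $\bar v$ and $\beta$, with the following property. For all $\eps,\delta\in(0,1]$ and all budgets satisfying~\eqref{eq:budget}, a variant of the method returns an $(\eps,\delta)$-KKT triple with probability at least $1-\beta$, and it never exceeds any of the three budgets.
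\end{theorem}
\begin{proof}
Here $C$ may depend on $\bar v$ and $\beta$. With $C_0$ from Theorem~\ref{thm:phase1}, choose $\tau\in(0,1]$ so that $2C_0\tau\le\beta\bar v/16$. Run Algorithm~\ref{alg:main} with $\rho=\max\{6\kappa/\lambda,1/\tau\}$ and~\eqref{eq:param}. Then $\PP[v(\hat x)>3\bar v/4]\le\beta/4$.

Skip the safeguard and set $(x^0,y,z)=(\hat x,\hat y,\Pi(\hat w))$. In Step~2 of Algorithm~\ref{alg:rest}, take $M_t=1$ and use in all rounds a single projected estimate $\hat J$, formed at $\hat x$ from a sufficiently large constant number of samples. The sample counts are now deterministic and contain no logarithm.

By Markov's inequality, with probability at least $1-\beta$ we have simultaneously
\begin{gather*}
v(\hat x)\le3\bar v/4,\qquad G(\hat x,\hat y)\le C/B,\qquad\|\hat w-c(\hat x)\|\le C\theta,\qquad\|\hat J-J(\hat x)\|\le\gamma/2,\\
\sum_{t<T}\|e^t\|\le C\theta,\qquad\sum_{t<T}(1-\gamma)^{T-1-t}\|e^t\|\le C\theta_T .
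\end{gather*}
We work on this event. For large $C_1$, Lemma~\ref{lem:feas} gives $v(x^0)+\|c(x^0)-z\|\le C\theta$. This settles the case $\delta\ge\eps$.

Let $\delta<\eps$ and put $\varrho=\min\{\bar v/(4\kappa),\gamma/(2L)\}$. The ball of radius $\varrho$ around $\hat x$ lies in $\cS$, because $v$ grows at rate at most $\kappa$ along a ray for as long as the ray stays in $\cS$. We claim that $v(x^{t+1})\le(1-\gamma)v(x^t)+\|e^t\|$ for all $t<T$. If this holds in all rounds before $t$, then for large $C_1$,
\[
\sum_{i\le t}\|\bar r^i\|\le\sum_{i\le t}\big(v(x^i)+\|e^i\|\big)\le\frac1\gamma\Big(v(x^0)+2\sum_{i\le t}\|e^i\|\Big)\le\frac CB\le\varrho .
\]
So round $t$ takes place inside the ball, $M=1$ is admissible in Lemma~\ref{lem:rest}, and $\bar\xi\le\gamma/2+L\varrho\le\gamma$. The lemma proves the claim. It follows that $v(x^T)\le C\theta_T$ and $\|x^T-x^0\|\le C/B$, and we conclude as in Theorem~\ref{thm:mean}.
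\end{proof}

We now return to the criterion of~\cite{SZZ}.

\begin{cor}\label{cor:SZZ}
Let $\cK=\{0\}$ and $p=2$, and let Assumptions~\ref{ass:smooth}--\ref{ass:noise} hold with $\cS=\RR^n$. Then~\eqref{eq:SZZ} is achieved, with an unconditional expectation, by $\cO(\eps^{-2})$ SQP iterations, $\cO(\eps^{-4})$ gradients, $\cO(\eps^{-4})$ Jacobians in expectation, and $\cO(m\eps^{-4})$ values. Already for $m=1$, none of the three sample orders can be improved by any method.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:mean} with the tolerances $(\eps/2,\eps^2/(2\sqrt m))$. For $(q,\nu)=(2,4)$, the last inequality in~\eqref{eq:budget} follows from the others. Conversely, \eqref{eq:SZZ} implies that $G(x,y)\le\sqrt3\eps$ and $\|c(x)\|\le3\eps^2$ with probability at least $2/3$, so Theorem~\ref{thm:lower} below applies.
\end{proof}

In~\cite{SZZ}, the multiplier in~\eqref{eq:SZZ} is the dual solution $Y$ of the exact SQP system, with primal solution $D$. This affects only constants. Indeed, $(D,Y-y)$ solves the same system with right-hand side $-(\nabla f+J^Ty,\,c)$. Under their assumptions that system has a uniformly bounded inverse, so $G(x,Y)\le C(G(x,y)+\|c(x)\|)$.

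\begin{remark}
Condition~\eqref{eq:budget} has the following special cases.
\begin{enumerate}
\item Under bounded variance alone, the optimal budget is of order $(\eps^{-4},\eps^{-4},\delta^{-2})$. The whole run needs no more values than estimating $c$ to accuracy $\delta$ at a single point.
\item With $p=2$, Assumption~\ref{ass:mss}, and $\delta=\eps$, the optimal budgets have $N_g\asymp\eps^{-3}$ and $N_JN_c\asymp\eps^{-6}$. The pair $(N_J,N_c)$ ranges from $(\eps^{-3},\eps^{-3})$ to $(\eps^{-4},\eps^{-2})$. The first endpoint gives the order of~\cite{CSWX2} without Lipschitz Hessians, LICQ, or mean-square Lipschitz values, and with inequalities allowed.
\item For every $p$, the optimal total number of samples is of order $\eps^{-\nu}+\delta^{-q}$. For $\delta=\eps$ and without Assumption~\ref{ass:mss}, this is $\eps^{-(3p-2)/(p-1)}$, the square root of the bound in~\cite{FNDL}.
\end{enumerate}
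\end{remark}

\section{Lower Complexity Bounds}\label{sec:lower}
A \emph{method} is any measurable, possibly randomized, procedure that is defined in all dimensions and accesses the problem only through samples. It has budgets $(N_g,N_J,N_c)$ if these finite numbers bound its expected sample counts on every instance. In this section $C$ denotes absolute constants, $x_1=0$, and the other symbols are independent of those in the algorithms.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_2$, and for each $p\in(1,2]$ there are $\eps_0,c_0>0$, such that the following holds for $\eps,\delta\in(0,\eps_0]$. Consider all instances with $\cK=\{0\}$ and $J(x)J(x)^T\succeq I$ that satisfy Assumptions~\ref{ass:smooth}--\ref{ass:noise}, and Assumption~\ref{ass:mss} if $\nu=q+1$, with $\cS=\RR^n$, $\lambda=1$, and $L=\Delta=\kappa=\sigma=C_2$. If a method returns an $(\eps,\delta)$-KKT triple with probability at least $2/3$ on each of them, then its budgets satisfy~\eqref{eq:budget} with $c_0$ in place of $C_*$. The first three inequalities in~\eqref{eq:budget} already hold for $m=1$.
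\end{theorem}

By Markov's inequality, the theorem also applies to guarantees in $L^p$, after multiplying the tolerances by six. The first three inequalities hold however large the other two budgets are.

\subsection{Hidden Directions}
Let $a_1,\dots,a_T$ be a uniformly random orthonormal frame in $\RR^d$, and fix $\zeta>0$. Each point $x$ will have one or two components in $\RR^d$. We call $x$ \emph{$j$-blind} if each such component $u$ satisfies $|a_k^Tu|\le\zeta\|u\|$ for all $k>j$.

We say that an oracle \emph{reveals with probability $\pi$} if there is a Bernoulli variable $Z=Z(\omega)$ of mean $\pi$ with the following property. For each $j<T$, the response at $j$-blind points agrees with a fixed measurable function of $(x,\omega,a_1,\dots,a_{j+Z})$.

\begin{lemma}\label{lem:hidden}
Fix $T$ and $\zeta$. Suppose that for all large $d$ we have instances, indexed by the frame, whose three oracles reveal with probabilities $\pi_g,\pi_J,\pi_c$ independent of $d$. Suppose also that no $(T-1)$-blind point belongs to an $(\eps,\delta)$-KKT triple. Then every method that succeeds on these instances with probability at least $2/3$ satisfies
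\[
\pi_gN_g+\pi_JN_J+\pi_cN_c>T/8 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:hidden}.
\end{proof}

The instances use the following building blocks. Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\Phi(t)=10+5\arctan t$. Then $\Phi>0$, $\Phi'>0$, and $\Phi'\ge1$ on $[-2,2]$.

Put $\beps=5\eps$. Given a length $\ell\le1/\beps$, set
\[
T=\lfloor1/(\beps\ell)\rfloor,\qquad D=D_0\sqrt T,\qquad\zeta\le\frac{\beps}{4D\max\{\ell,1\}},
\]
where $D_0\ge4$ is a large absolute constant. For $u\in\RR^d$, write $w=u/\ell$, $w_i=a_i^Tw$ for $i\in[T]$, and $w_0=2$. Define
\[
\Lambda(w)=1-\psi(\|w\|/D),\qquad\Theta_i(w)=\min\Big\{1,\max\big\{0,\ 2-2\max_{i\le k\le T}w_k\big\}\Big\}.
\]
Let $Q\ge0$ be the function with $Q(0)=0$ and $\nabla Q(w)=\frac14\min\{1,D/\|w\|\}w$. The cutoff $\Lambda$ equals $1$ for $\|w\|\le D$ and $0$ for $\|w\|\ge2D$. Its first two derivatives are bounded by $C/D$ and $C/D^2$.

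Suppose that a quantity $E$ has the form $E_0+\sum_{i=1}^TE_i$. Here $E_0$ does not depend on the frame. The term $E_i$ depends on the frame only through $(a_{i-1},a_i)$, and it vanishes if $w_{i-1}\le1$ or $\|w\|\ge2D$. Assume that each $E_i$ with $i\ge1$ is bounded by $C\eta$ and is $(C\eta/\ell)$-Lipschitz, where $\eta\le1$. The \emph{masked oracle at level $\eta$} is
\begin{equation}\label{eq:mask}
\tilde E=E+(Z/\pi-1)\sum_{i=1}^T\Theta_iE_i,\qquad Z\sim\text{Bernoulli}(\pi),\quad\pi=\eta^q .
\end{equation}

\begin{lemma}\label{lem:mask}
The oracle~\eqref{eq:mask} is unbiased and reveals with probability $\eta^q$. Its error is bounded by $C$ in $L^p$ and is $(C/\ell)$-Lipschitz in $L^p$.
\end{lemma}
\begin{proof}
If $\Theta_i\ne0$, then $w_k<1$ for all $k\ge i$, and so $E_k=0$ for all $k>i$. Hence at most one product $\Theta_iE_i$ is nonzero at each point. Since $\Theta_i$ is $(2/\ell)$-Lipschitz in $u$, the sum of these products is bounded by $C\eta$ and is $(C\eta/\ell)$-Lipschitz. The moment bounds follow from $\Lp{Z/\pi-1}\le2\pi^{-1/q}=2/\eta$.

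Consider a $j$-blind point. If $\|w\|\ge2D$, the response is $E_0$. Otherwise $|w_k|\le1/2$ for all $k>j$. Then $E_i=0$ for $i>j+1$, $\Theta_{j+1}=1$, and $\Theta_1,\dots,\Theta_j$ are determined by $w_1,\dots,w_j$. The response is thus a function of $(x,Z,a_1,\dots,a_j)$ plus $(Z/\pi)E_{j+1}$.
\end{proof}

\subsection{Separate Bounds for the Three Oracles}
\textbf{Constraint values.}\ \ Let $n=m=1$, $f=0$, and $c(x)=x-b$ with $b\in\{0,3\delta\}$. The derivative oracles are exact, and $\tilde c(x,\omega)=x-bZ/\pi$ with $Z\sim\text{Bernoulli}(\pi)$ and $\pi=\delta^q$. The error has $L^p$ norm at most $6$. The runs on the two instances coincide unless some value sample has $Z=1$, and this has probability at most $\pi N_c$. The output lies in $[-\delta,\delta]$ with probability at least $2/3$ if $b=0$, and at most $1/3$ if $b=3\delta$. Therefore
\begin{equation}\label{eq:Nc}
N_c\ge\delta^{-q}/3 .
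\end{equation}

For the two derivative bounds, take $\ell=\beps$ if $\nu=q+2$, and $\ell=1$ if $\nu=q+1$. Define
\[
h(u)=\beps\ell\,Q(w)+\sum_{i=1}^Th_i(u),\qquad h_i(u)=-\beps\ell\,\Lambda(w)\psi(w_{i-1})\Phi(w_i).
\]
The sum $\sum_i\psi(w_{i-1})\Phi(w_i)$ is bounded by $CT$, and its gradient is bounded by $C\sqrt T$. Its Hessian is tridiagonal in the frame with bounded entries, so it is bounded by $C$. As $D\ge\sqrt T$, these bounds persist after multiplication by $\Lambda$. Hence $h\ge-C_3$ for an absolute constant $C_3$, $|h(0)|\le C$, $\|\nabla h\|\le C\beps\sqrt T\le C$, and $\nabla h$ is $C$-Lipschitz.

We claim that
\begin{equation}\label{eq:slope}
\|\nabla h(u)\|\ge\beps/2\qquad\text{at every $(T-1)$-blind point.}
\end{equation}
If $\|w\|>D$, then $\|\nabla h\|\ge\beps(D/4-C\sqrt T)$ with $C$ independent of $D_0$. This is at least $\beps$ for large $D_0$. If $\|w\|\le D$, then $w_T<2$. Let $i$ be the first index with $w_i<2$. Then $\psi(w_{i-1})=1$, and the term $h_{i+1}$ contributes a nonpositive amount to $a_i^T\nabla h$. So $a_i^T\nabla h\le\beps(w_i/4-\Phi'(w_i))$. This is at most $-\beps/2$, both for $|w_i|\le2$ and for $w_i<-2$.

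\textbf{Objective gradients.}\ \ For $x=(u,t)\in\RR^d\times\RR$, let $f=h(u)$ and $c=t$. The constraint oracles are exact. The gradient oracle is masked at level $\beps$, with $E_i=\nabla h_i$. By Lemma~\ref{lem:mask} the assumptions hold, including Assumption~\ref{ass:mss} when $\ell=1$. Since $G(x,y)\ge\|\nabla h(u)\|$, \eqref{eq:slope} and Lemma~\ref{lem:hidden} give $\beps^qN_g>T/8$. Thus $N_g\ge c_0\eps^{-\nu}$.

\textbf{Constraint Jacobians.}\ \ On the same space, let
\[
f(u,t)=\int_0^t\psi(t'+C_3+3)\,dt'\qquad\text{and}\qquad c(u,t)=t-h(u).
\]
Then $f$ is bounded below and $JJ^T\ge1$. If $|c|\le\delta\le1$, then $t\ge-C_3-1$, so $\partial_tf=1$. If also $G(x,y)\le\eps\le1/2$, then $|y|\ge1/2$, and hence $\|\nabla h(u)\|\le2\eps<\beps/2$. By~\eqref{eq:slope}, the point is not $(T-1)$-blind.

The gradient oracle is exact, and the Jacobian oracle is masked at level $\beps$. To define the value oracle, let $h_i^0$ be $h_i$ with $\Phi(w_i)$ replaced by $\Phi(0)$, and set
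\[
\tilde c=c-(Z/\pi_c-1)\sum_{i=1}^T\Theta_i\,(h_i-h_i^0)\,\mathbf 1\{|w_i|\le2D\zeta\},\qquad Z\sim\text{Bernoulli}(\pi_c),\quad\pi_c=(2D\zeta)^q .
\]
At most one summand is nonzero, and it is bounded by $10D\zeta$. So the error has $L^p$ norm at most $10$. At a $j$-blind point, the outcome $Z=0$ replaces $h_{j+1}$ by $h_{j+1}^0$, which does not involve $a_{j+1}$. As in Lemma~\ref{lem:mask}, this oracle therefore reveals with probability $\pi_c$. Choose $\zeta$ so small that $\pi_cN_c\le T/16$. Lemma~\ref{lem:hidden} then gives $\beps^qN_J>T/16$, that is,
\begin{equation}\label{eq:NJ}
N_J\ge c_0\eps^{-\nu}.
\end{equation}

\subsection{The Trade-off Between Jacobians and Values}
In the last instance, the objective stalls at the end of each of $T$ long segments. The constraint then shifts an auxiliary variable by a small amount, and this shift opens the next segment. The direction of the shift can be learned either from values or from Jacobians.

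Put $\bth=\max\{\beps,\delta\}$ and let $\ell\in[1,1/\beps]$. For $x=(u,t)\in\RR^d\times\RR^d$, write $u_i=a_i^Tu$ and $t_i=a_i^Tt$. Let
\[
S(\xi)=\int_0^\xi\psi(|z|/\beps)\big(1-\psi(|z|/(2\ell))\big)\,dz .
\]
Then $|S|\le4\ell$, $0\le S'\le1$, and $|S''|\le C/\beps$. Moreover, $S=0$ on $[-\beps,\beps]$, and $S'(\xi)=1$ for $2\beps\le|\xi|\le2\ell$. Define
\begin{align*}
c(u,t)&=t-V(u),\qquad V(u)=3\bth\,\Lambda(w)\sum_{i=1}^T\psi(w_{i-1})a_i,\\
f(u,t)&=\beps\ell\,Q(w)-\Lambda(w)\sum_{i=1}^T\Big[\beps S(u_i)+\beps^2\Lambda(t/\bth)\,\psi(t_i/\bth)\,\Phi(u_i/\beps)\Big].
\end{align*}

\emph{The assumptions hold.} The sum in $f$ is bounded by $C\beps\ell T\le C$. Since $\bth\ge\beps$ and $D\ge\sqrt T$, its gradient is bounded by $C\beps\sqrt T\le C$, and its Hessian by $C$. These bounds persist after multiplication by $\Lambda(w)$. Next, $\|V\|\le3\bth\sqrt T$, the Jacobian $V'$ satisfies $\|V'\|\le C\bth/\ell$, and $V'$ is $(C\bth/\ell^2)$-Lipschitz. For small $\eps_0$ we have $\|V'\|\le1$. Finally, $J=[-V'\ \ I]$ satisfies $JJ^T\succeq I$, and $f(0)=0$ and $\|c(0)\|=3\bth$.

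\emph{The oracles.} The gradient oracle is exact. At a $j$-blind point, each term of $f$ with index $i>j$ has zero gradient, for the following reasons. Either $\|w\|\ge2D$ or $|u_i|\le\beps/2$, and either $\|t\|\ge2D\bth$ or $|t_i|\le\bth/2$. So this oracle reveals with probability zero. The value oracle is masked at level $\bth$. The Jacobian oracle is masked at level $\bth/\ell$; its terms have rank one, so the required bounds hold in the Frobenius norm. As $\ell\ge1$, Lemma~\ref{lem:mask} shows that Assumptions~\ref{ass:noise} and~\ref{ass:mss} both hold.

\emph{Blind points are not solutions.} Suppose that $x$ is $(T-1)$-blind, $\|c(x)\|\le\delta$, and $G(x,y)\le\eps$. The reduced gradient
\[
g=\nabla_uf+V'^T\nabla_tf=(\nabla_uf-V'^Ty)+V'^T(\nabla_tf+y)
\]
satisfies $\|g\|\le2\eps<\beps/2$. If $\|w\|>D$, then $\|g\|\ge\beps(D/4-C\sqrt T)\ge\beps$ for large $D_0$, which is impossible. So $\|w\|\le D$. Also $\|t\|\le3\bth\sqrt T+\bth\le D\bth$. Hence both cutoffs equal one and have zero gradient.

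Let $i$ be the first index with $w_i<2$, which exists because $w_T<2$. Then $a_i^TV(u)=3\bth$, so $t_i\ge2\bth$ and $\psi(t_i/\bth)=1$. The vector $V'a_i$ is a nonnegative multiple of $a_{i+1}$, or zero if $i=T$, and $a_{i+1}^T\nabla_tf\le0$. Therefore
\[
a_i^Tg\le\beps\big(w_i/4-S'(u_i)-\Phi'(u_i/\beps)\big).
\]
If $|w_i|\le2$, then one of $S'(u_i)$ and $\Phi'(u_i/\beps)$ is at least one. Otherwise $w_i<-2$. In both cases $a_i^Tg\le-\beps/2$, a contradiction.

Lemma~\ref{lem:hidden} now gives
\begin{equation}\label{eq:family}
\bth^qN_c+(\bth/\ell)^qN_J>\frac T8\ge\frac1{16\beps\ell}\qquad\text{for every }\ell\in[1,1/\beps].
\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:lower}]
Only the last inequality in~\eqref{eq:budget} remains. Put $N=N_c+\bth^{-q}$, so that $N\le4N_c$ by~\eqref{eq:Nc}. Let $\ell=1/(32\beps\bth^qN)$, which is at most $1/\beps$.

If $\ell\ge1$, then~\eqref{eq:family} gives $(\bth/\ell)^qN_J\ge1/(32\beps\ell)$. This is the same as
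\[
N_JN^{q-1}\ge(32\beps\bth^q)^{-q}.
\]
If $\ell<1$, then $N>1/(32\beps\bth^q)$. By~\eqref{eq:NJ} and $\nu\ge q+1$, the product $N_JN^{q-1}$ is at least a constant multiple of
\[
\eps^{-2q}\bth^{-q(q-1)}\ge\eps^{-q}\bth^{-q^2}.
\]
In both cases the claim follows from $N\le4N_c$ and $\bth\le5\max\{\eps,\delta\}$.
\end{proof}

\section{Conclusion}\label{sec:concl}
Condition~\eqref{eq:budget} characterizes the sample budgets with which approximate KKT points of expectation constrained problems can be found. The characterization is exact up to constants for guarantees with constant probability. For guarantees in $L^p$ it is exact whenever $\delta\ge e^{-1/\eps}$, since the logarithm in Theorem~\ref{thm:mean} is then negligible.

Three limitations remain. We have not optimized the dependence on $(L,\Delta,\sigma,\kappa,\lambda)$, and the method needs bounds on these constants. The lower bound on $N_JN_c^{q-1}$ uses a large number of constraints, and we do not know whether it holds for fixed $m$. Finally, we have not tested the method numerically.

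\appendix
\section{Proof of Lemma~\ref{lem:rest}}\label{app:rest}
Write $J_i=J(x^{(i)})$, $r_i=r(c(x^{(i)}))$, and $A=\frac1M\sum_{i<M}J_iJ_i^T$. Note that $\alpha\kappa\le\alpha\kappa^2\le1/8$ and $\gamma\le1/128$. Each step has length at most $\alpha\kappa\|\bar r\|/M$, and $\|\bar r-r_0\|\le\|e\|$. This proves the first claim.

Summing the Taylor expansions of $c$ over the $M$ steps gives $c(x^{(M)})=c(x)-\alpha Ar_0+E$, where
\[
\|E\|\le\alpha\kappa^2\|e\|+\alpha\kappa\bar\xi\|\bar r\|+\frac{L\alpha^2\kappa^2\|\bar r\|^2}{2M}\le\tfrac18\|e\|+\tfrac18(\bar\xi+\gamma)\|\bar r\| .
\]
Comparing with the point $\Pi(c(x))\in\cK$, we obtain
\[
v(x^{(M)})\le\|(I-\alpha A)r_0\|+\|E\| .
\]
Since $2\gamma+1/8\le1/4$, it suffices to prove that
\begin{equation}\label{eq:contract}
\|(I-\alpha A)r_0\|\le(1-2\gamma)\|r_0\|+2\gamma\|e\| .
\end{equation}

As $0\preceq\alpha A\preceq I$, this is clear if $\|e\|>\|r_0\|$. Otherwise $\|\bar r\|\le2\|r_0\|$, so $\|r_i-r_0\|\le\kappa\|x^{(i)}-x\|\le2\alpha\kappa^2\|r_0\|$. Assumption~\ref{ass:reg} then yields
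\[
\|J_i^Tr_0\|\ge\lambda\|r_i\|-\kappa\|r_i-r_0\|\ge\lambda\|r_0\|-2\kappa\|r_i-r_0\|\ge(\lambda-4\alpha\kappa^3)\|r_0\|=\tfrac\lambda2\|r_0\| .
\]
Hence
\[
\|(I-\alpha A)r_0\|^2\le\|r_0\|^2-\alpha r_0^TAr_0\le(1-\alpha\lambda^2/4)\|r_0\|^2\le(1-2\gamma)^2\|r_0\|^2 ,
\]
which proves~\eqref{eq:contract}.\qed

\section{Proof of Lemma~\ref{lem:hidden}}\label{app:hidden}
Suppose that $\pi_gN_g+\pi_JN_J+\pi_cN_c\le T/8$. Call a sample \emph{revealing} if it has $Z=1$. The oracle and the query points are chosen before $\omega$ is drawn, so the expected number of revealing samples is at most $T/8$. Let $\bar N=\lceil16(N_g+N_J+N_c)\rceil$. By Markov's inequality, with probability at least $1-\frac18-\frac1{16}$ the run has fewer than $T$ revealing samples and at most $\bar N$ samples in total.

Consider a simulated run with the same seed and the same variables $\omega$. When $j<T$ revealing samples have occurred, the next query is answered by the function of $(x,\omega,a_1,\dots,a_{j+Z})$ from the definition of revealing, whether or not the query points are $j$-blind. The simulation stops at the $T$th revealing sample, or when the method requests more than $\bar N$ samples.

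Fix a time and a number $j<T$. The event that exactly $j$ revealing samples have occurred by that time is determined by the seed, the variables $\omega$, and $a_1,\dots,a_j$. On this event, so is the next query or the output. Given these data, each $a_k$ with $k>j$ is uniform on the unit sphere of a subspace of dimension $d-j$. For each component $u$ of the next query or output, Chebyshev's inequality therefore gives
\[
\PP\big[\,|a_k^Tu|>\zeta\|u\|\,\big]\le\frac1{\zeta^2(d-T)} .
\]
There are at most $4\bar N+2$ components in all. For large $d$, a union bound shows that with probability at least $15/16$, every simulated query and the output are $j$-blind for the current value of $j$.

The two events hold together with probability at least $3/4$. When they do, induction on the number of samples shows that the true and simulated runs coincide. The output is then $(T-1)$-blind, and the method fails. This contradicts a success probability of at least $2/3$ for every frame.\qed

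\end{document}
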